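\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\mix}{mix}

\title{Earthmover Resilience and Canonical Testing: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A test for a property of ordered graphs or images is \emph{canonical} if it sees only a uniformly random substructure of its input, with the order kept and the positions hidden. Ben-Eliezer and Fischer proved that a property is canonically testable exactly when it is tolerantly testable and \emph{earthmover resilient}, that is, insensitive to slight reorderings.

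We give a short and elementary proof of this theorem. Take a uniformly random permutation and sort it within each residue class modulo a suitable number. The result has few inversions, and any query algorithm run on the reordered input can be simulated \emph{exactly} from a canonical sample. This improves the polynomial bounds of the original proof and extends them to adaptive tests.

We then derive the other parts of their characterization, which concern strings, estimability and regular reducibility. The only substantial result used there without proof is Szemer\'edi's regularity lemma.
\end{abstract}

\section{Introduction}

A \emph{test} for a property $\cP$ reads a few entries of a large input, and tells the inputs satisfying $\cP$ from those that are far from it \cite{GGR}. A \emph{tolerant} test must also accept inputs that are very close to $\cP$ \cite{PRR}, and $\cP$ is \emph{estimable} if the distance to it can be approximated to any additive error. In all cases the number of queries should not depend on the input size. The inputs in this paper are strings, edge-colored ordered graphs and images over a finite alphabet.

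The most basic way to test is to look at a random substructure, without knowing where in the input it came from. Such tests are called \emph{canonical}, and they lead to the following question.
\begin{center}
\emph{When can an arbitrary test for an ordered property be replaced by a canonical one?}
\end{center}

\subsection{Previous works: From unordered to ordered structures}

For unordered graphs this is always possible. Goldreich and Trevisan \cite{GT} run the given test on a random relabeling of the input, which turns the vertices it inspects into a uniform sample. Building on this, Fischer and Newman \cite{FN} showed that testable graph properties are estimable, and Alon, Fischer, Newman and Shapira \cite{AFNS} showed that they are exactly the \emph{regular reducible} ones.

An ordered property need not survive a relabeling. Ben-Eliezer and Fischer \cite{BF} singled out the \emph{earthmover resilient} (ER) properties, which approximately survive every relabeling with few inversions, and proved the following.

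\begin{theorem}[\cite{BF}; see also Theorem \ref{thm:full}]\label{thm:main}
A property of edge-colored ordered graphs or images is canonically testable if and only if it is earthmover resilient and tolerantly testable.
\end{theorem}

The ``if'' direction is the hard one, and the only earlier proof of it that we know is the one in \cite{BF}. It has two stages. First the input is permuted within intervals, which gives a \emph{piecewise-canonical} test, one that samples each interval separately. Then this test is approximated by a canonical one. The second stage has to cope with the fact that a canonical sample does not reveal where the intervals end. It locates the ends using order statistics, removes buffer zones around them, and compares two conditioned distributions.

\subsection{Our contributions}

\paragraph{A direct proof} We prove Theorem \ref{thm:main} in one stage, by choosing a different random relabeling. It has few inversions, and yet the vertices inspected by any test lie in an exactly uniform sample. Piecewise-canonical tests and the approximation of one sampling distribution by another are no longer needed. The whole proof is in Sections \ref{sec:mixing} and \ref{sec:shuffle}, and it uses only Markov's inequality, majority voting and the variance of the hypergeometric distribution.

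The bounds also improve. Suppose that the tolerant test makes $q$ queries and can absorb reorderings that invert a $\beta$-fraction of the pairs. Our canonical test samples $O(q/\beta^2)$ vertices, where the (unoptimized) parameters of \cite{BF} give $O(q^2/\beta^5)$. Our bound holds for adaptive tests too, whereas \cite{BF} first makes the test non-adaptive, at a possibly exponential cost.

\paragraph{The rest of the characterization} We also prove the three companion theorems of \cite{BF}. None of them is needed for Theorem \ref{thm:main}.

\begin{theorem}[\cite{BF}]\label{thm:strings}
For string properties, canonical testability and earthmover resilience are equivalent.
\end{theorem}

\begin{theorem}[\cite{BF}]\label{thm:est}
A canonically testable property of edge-colored ordered graphs or square images is estimable by canonical tests.
\end{theorem}

\begin{theorem}[\cite{BF}]\label{thm:rr}
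For properties of edge-colored ordered graphs or square images, canonical testability and regular reducibility are equivalent.
\end{theorem}

\begin{corollary}[\cite{BF}]
For ER properties of edge-colored ordered graphs or square images, tolerant testability, canonical testability, estimability and regular reducibility all coincide.
\end{corollary}

In \cite{BF}, Theorems \ref{thm:est} and \ref{thm:rr} are obtained by describing how to modify the arguments of \cite{GGR,FN,AFNS}. Sections \ref{sec:est} and \ref{sec:rr} prove them directly from the regularity lemma.

\subsection{Related work}

\paragraph{Sources for the main proof} The idea of running the tolerant test on a slightly reordered input is from \cite{BF}, as are Lemmas \ref{lem:stable} and \ref{lem:couple} and the histogram argument for strings. Revealing a random relabeling as the test proceeds goes back to \cite{GT}. Our permutations are the \emph{$h$-ordered} permutations from the analysis of Shellsort, and their inversions are well understood; see Knuth \cite[Section 5.2.1]{Knuth} and Smythe and Wellner \cite{SW}. We prove the crude bound that we need, through an inequality of Diaconis and Graham \cite{DG}. To our knowledge, the new step is the observation that these permutations allow an exact canonical simulation (Lemma \ref{lem:simulate}).

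\paragraph{Graph limits and estimation} Sections \ref{sec:est} and \ref{sec:rr} are a finite, ordered version of the approach to testing through the cut distance \cite{BCLSV,LS}. The distance used there is a variant of the cut-shift distance of Ben-Eliezer, Fischer, Levi and Yoshida \cite{BFLY}, and Lemmas \ref{lem:count} and \ref{lem:learn} have counterparts in their limit theory. The random recolorings in Lemmas \ref{lem:recolor} and \ref{lem:repair} follow ideas of \cite{FN,LS} and \cite{AFNS}, respectively. For unordered graphs, the cost of passing from testing to estimation was reduced to doubly exponential by Gishboliner, Kushnir and Shapira \cite{GKS}, and recently to polynomial by Carenini and Seth \cite{CS}.

\section{Preliminaries}

Fix a finite alphabet $\Sigma$. An input is a \emph{string} $f\colon[n]\to\Sigma$, an \emph{ordered graph} $f\colon\binom{[n]}{2}\to\Sigma$, or an \emph{image} $f\colon[n_1]\times[n_2]\to\Sigma$. A \emph{property} is any set of inputs of one kind. We write $d(f,g)$ for the fraction of entries on which $f$ and $g$ differ, and $d(f,\cP)$ for the minimum of $d(f,g)$ over $g\in\cP$ with the same domain. Domains with no such $g$ are trivial and are ignored. The input $f$ is \emph{$\eps$-close} to $\cP$ if $d(f,\cP)\le\eps$, and \emph{$\eps$-far} otherwise.

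The \emph{$r$-interval partition} $I_1<\dots<I_r$ of $[n]$ has non-increasing part sizes that differ by at most one. A permutation is \emph{interval-preserving} if it maps each $I_i$ to itself.

\subsection{Earthmover resilience}

An \emph{inversion} of a permutation $\pi$ of $[n]$ is a pair $x<y$ with $\pi(x)>\pi(y)$. Let $\inv(\pi)$ be the number of inversions, and let $\mix(\pi)=\inv(\pi)/\binom n2$ (zero if $n=1$). Then $\mix(\pi^{-1})=\mix(\pi)$. An interval-preserving $\pi$ has $\mix(\pi)\le 1/r$, since every element shares its interval with at most $(n-1)/r$ others.

The reordered input is $f^\pi(x)=f(\pi(x))$ for strings and $f^\pi(xy)=f(\pi(x)\pi(y))$ for graphs. For images, $\pi=(\pi_1,\pi_2)$ permutes the rows and the columns, $f^\pi(x,y)=f(\pi_1(x),\pi_2(y))$, and $\mix(\pi)=\mix(\pi_1)+\mix(\pi_2)$.

\begin{definition}[Earthmover resilience]
Let $\delta\colon(0,1)\to(0,1)$. A property $\cP$ is \emph{$\delta$-ER} if $f^\pi$ is $\eps$-close to $\cP$ whenever $f\in\cP$ and $\mix(\pi)\le\delta(\eps)$. It is \emph{ER} if this holds for some $\delta$.
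\end{definition}

The definition in \cite{BF} counts swaps of adjacent elements instead of inversions. The two counts agree: a swap changes $\inv$ by exactly one, and every permutation other than the identity has an adjacent inversion to undo. For square images our normalization differs from that of \cite{BF} by a constant factor.

\subsection{Definitions: Testing and estimation}

An \emph{$[a,b]$-test} for $\cP$ is a randomized, possibly adaptive, query algorithm. It accepts with probability at least $2/3$ if $d(f,\cP)\le a$, and rejects with probability at least $2/3$ if $d(f,\cP)>b$. As in \cite{BF}, all algorithms know the domain of $f$. An \emph{$\eps$-test} is a $[0,\eps]$-test.

An algorithm is \emph{canonical with sample size $s$} if it picks a uniformly random $S\subseteq[n]$ of size $\min\{s,n\}$ and sees only $f|_S$. Here $f|_S$ is the restriction of $f$ to $S$, with each element renamed by its rank in $S$. For images, it picks such a set of rows and, independently, such a set of columns. Thus it reads at most $s^2$ entries.

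The tests in the following definitions must have query complexity independent of the input size. $\cP$ is \emph{canonically testable} if it has a canonical $\eps$-test for every $\eps$. It is \emph{$\eta$-tolerantly testable}, where $0<\eta(\eps)<\eps$, if it has an $[\eta(\eps),\eps]$-test for every $\eps$, and \emph{tolerantly testable} if this holds for some $\eta$. It is \emph{estimable} if it has an $[a,b]$-test for all $0\le a<b$.

\subsection{The full statement of Theorem \ref{thm:main}}

The following contains the quantitative form \cite[Theorem 2.5]{BF} of the main theorem.

\begin{theorem}\label{thm:full}
Let $\cP$ be a property of strings, edge-colored ordered graphs or images.
\begin{enumerate}
\item Suppose that $\cP$ is $\delta$-ER and $\eta$-tolerantly testable with $q(\eps)$ queries. Then $\cP$ has a canonical $\eps$-test, with a deterministic decision rule, of sample size
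\[
O\!\left(\frac{q(\eps/2)}{\delta(\eta(\eps/2))^{2}}\right).
\]
\item Suppose that $\cP$ has a canonical $\eps$-test of sample size $s(\eps)$ for every $\eps$. Then $\cP$ is $\delta'$-ER and $\delta'$-tolerantly testable, where $\delta'(\eps)=\min\{\eps/2,\ 1/(20s(\eps)^2)\}$.
\end{enumerate}
In particular, both directions preserve polynomial dependence on $1/\eps$.
\end{theorem}

\subsection{Regular reducibility}

These definitions are needed only in Sections \ref{sec:est} and \ref{sec:rr}. For disjoint vertex sets $V,V'$, let $d_\sigma(V,V')$ be the fraction of the pairs between them that have color $\sigma$. The pair $(V,V')$ is \emph{$\gamma$-regular} if $|d_\sigma(A,B)-d_\sigma(V,V')|\le\gamma$ for all $\sigma$ and all $A\subseteq V$, $B\subseteq V'$ with $|A|\ge\gamma|V|$, $|B|\ge\gamma|V'|$. An \emph{$(r,k)$-partition} splits each $I_i$ into \emph{cells} $V_{i1},\dots,V_{ik}$, where all cell sizes differ by at most one.

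\begin{definition}[Regularity instance \cite{BF}]
An \emph{instance} $R$ consists of $\gamma>0$, integers $r,k$, a list of $K=\binom r2k^2|\Sigma|$ densities, one for each color and each tuple $(i,j,i',j')$ with $i<i'$, and a set $\bar R$ of at most $\gamma K$ tuples. Its \emph{complexity} is $\max\{1/\gamma,K\}$. A graph \emph{satisfies} $R$ if it has an $(r,k)$-partition in which every pair $(V_{ij},V_{i'j'})$ with $i<i'$ and $(i,j,i',j')\notin\bar R$ is $\gamma$-regular and has the listed densities, up to rounding the edge counts up or down.
\end{definition}

\begin{definition}[Regular reducible \cite{BF}]\label{def:rr}
$\cP$ is \emph{regular reducible} if for each $\delta>0$ there is $t$ such that, for each $n$, some family of at most $t$ instances of complexity at most $t$ meets two conditions on $n$-vertex graphs.
\begin{enumerate}
\item[(i)] Every member of $\cP$ is $\delta$-close to satisfying an instance of the family.
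\item[(ii)] Every graph satisfying an instance of the family is $\delta$-close to $\cP$.
\end{enumerate}
\end{definition}

By the triangle inequality, (ii) is equivalent to the form used in \cite{BF}: for all $\eps$, graphs that are $\eps$-far from $\cP$ are $(\eps-\delta)$-far from satisfying any of the instances.

An $n\times n$ image $f$ is represented by an ordered graph $f^*$ on $2n$ vertices, with the rows preceding the columns. A row--column pair gets the color of its pixel, and all other pairs get a new color $\bot$. As in \cite{BF}, a property $\cP$ of square images is regular reducible if $\cP^*=\{f^*:f\in\cP\}$ is.

\section{Proof outline}

\paragraph{Tolerant testability to canonical testability} Deal the elements of $[n]$ at random into hands of size about $m$, and sort each hand. Now list the smallest element of every hand, then the second smallest of every hand, and so on. The $j$-th element of a hand is typically $jn/m\pm O(n/\sqrt m)$, so the list is nearly sorted. By resilience, reordering the input in this way hardly changes its distance to $\cP$, and we may run the tolerant test on the reordered input. A test making $q$ queries touches at most $2q$ hands. These hands together are a uniform sample, and sorting them requires only their relative order. So a canonical test can do all of this.

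\paragraph{Estimability and regular reducibility} We show that canonical testability, estimability by canonical tests and regular reducibility are each equivalent to resilience to a slight reordering followed by a perturbation of small cut norm. A graph can be learned up to such a change from a constant number of queries, which gives an estimator. The learner need not be canonical, because the simulation above makes it so.

\section{Discussion and open problems}

\paragraph{Higher dimensions} The simulation uses only the fact that a query involves a bounded number of elements. It therefore applies to ordered hypergraphs and tensors, an extension of Theorem \ref{thm:main} already noted in \cite{BF}.

\paragraph{Better bounds} We do not know whether the exponent $2$ in the first part of Theorem \ref{thm:full} is optimal. Our proof of Theorem \ref{thm:est}, like the original one, has tower-type bounds. It is natural to expect that the method of \cite{CS} gives polynomial bounds for ordered graphs too, but we do not pursue this here.

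\section{Earthmover resilience and mixing}\label{sec:mixing}

\begin{lemma}[\cite{DG}]\label{lem:dg}
Every permutation $\pi$ of $[n]$ satisfies $\inv(\pi)\le\sum_x|\pi(x)-x|$.
\end{lemma}
\begin{proof}
Consider an inversion $x<y$. If $\pi(y)\ge x$, then $x\le\pi(y)<\pi(x)$, and we charge it to $x$. Otherwise $\pi(y)<x<y$, and we charge it to $y$. An element $z$ receives at most $\max\{\pi(z)-z,0\}$ charges of the first kind and at most $\max\{z-\pi(z),0\}$ of the second.
\end{proof}

\begin{lemma}\label{lem:stable}
If $\cP$ is $\delta$-ER and $\mix(\pi)\le\delta(\alpha)$, then $|d(f^\pi,\cP)-d(f,\cP)|\le\alpha$ for all $f$.
\end{lemma}
\begin{proof}
Let $g\in\cP$ be closest to $f$. Then $d(f^\pi,g^\pi)=d(f,\cP)$ and $d(g^\pi,\cP)\le\alpha$, which gives one inequality. For the other, use $\pi^{-1}$.
\end{proof}

\subsection*{Canonical testability implies earthmover resilience}

\begin{lemma}\label{lem:couple}
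For a canonical test of sample size $s$, the acceptance probabilities of $f$ and $g$ differ by at most $s^2d(f,g)$, and those of $f$ and $f^\pi$ differ by at most $s^2\mix(\pi)$.
\end{lemma}
\begin{proof}
The sample $S$ covers at most $s^2$ entries, and all entries are equally likely to be covered. Hence $\Pr[f|_S\ne g|_S]\le s^2d(f,g)$. Likewise, $S$ contains an inversion of $\pi$ with probability at most $s^2\mix(\pi)$. If it contains none, then $f^\pi|_S=f|_{\pi(S)}$, and $\pi(S)$ is also a uniform sample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}, part 2]
Let $f\in\cP$. Suppose that $d(f,g)\le\delta'(\eps)$, or that $g=f^\pi$ with $\mix(\pi)\le\delta'(\eps)$. By Lemma \ref{lem:couple}, the $\eps$-test accepts $g$ with probability at least $2/3-1/20>0.6$. So $g$ is not $\eps$-far from $\cP$, which proves resilience. The majority of a constant number of runs is a $[\delta'(\eps),\eps]$-test.
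\end{proof}

\section{Tolerant testability to canonical testability}\label{sec:shuffle}

\begin{definition}[Shuffle]
Given $m$, let $h=\lceil n/m\rceil$ and split $[n]$ into its residue classes modulo $h$. Each class has at most $m$ elements. An \emph{$m$-shuffle} is a permutation of $[n]$ that is increasing on every class. For images it is a pair of such permutations, one for the rows and one for the columns.
\end{definition}

A shuffle $\pi$ is determined by the sets $\pi(C)$, where $C$ ranges over the classes, and these can be any partition of $[n]$ with $|\pi(C)|=|C|$. So if $\pi$ is a uniformly random shuffle, then each $\pi(C)$ is a uniformly random set of size $|C|$.

\begin{lemma}\label{lem:few}
A uniformly random $m$-shuffle $\pi$ satisfies $\E\mix(\pi)\le20/\sqrt m$.
\end{lemma}
\begin{proof}
It suffices to prove the bound $10/\sqrt m$ for a single permutation of $[n]$. If $n\le m$ then $\pi$ is the identity, so assume that $n>m$, and hence $h\le2n/m$.

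The displacement $|\pi(x)-x|$ is the number of $t\in[n-1]$ for which exactly one of $x,\pi(x)$ lies in $[t]$. For a class $C$, both $\{x\in C:x\le t\}$ and $\{x\in C:\pi(x)\le t\}$ are initial segments of $C$. The size of their symmetric difference is thus the difference of their sizes, and Lemma \ref{lem:dg} gives
\[
\inv(\pi)\le\sum_x|\pi(x)-x|=\sum_{t=1}^{n-1}\sum_C\Bigl|\,|\pi(C)\cap[t]|-|C\cap[t]|\,\Bigr|.
\]
The variable $|\pi(C)\cap[t]|$ is hypergeometric, with mean $|C|t/n$ and variance at most $m/4$. Its mean is within $2$ of $|C\cap[t]|$, because $|C|$ and $|C\cap[t]|$ are within $1$ of $n/h$ and $t/h$. So each term has expectation at most $\sqrt m/2+2\le\frac52\sqrt m$, and
\[
\E\inv(\pi)\le(n-1)\cdot\frac{2n}{m}\cdot\frac52\sqrt m=\frac{10}{\sqrt m}\binom n2.\qedhere
\]
\end{proof}

\begin{lemma}[Exact simulation]\label{lem:simulate}
Let $T$ be any algorithm making at most $q$ queries. There is a canonical algorithm of sample size $2qm$ whose output on each input $f$ has the same distribution as the output of $T$ on $f^\pi$, where $\pi$ is a uniformly random $m$-shuffle independent of the coins of $T$.
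\end{lemma}
\begin{proof}
List $[n]$ in a uniformly random order, and construct $\pi$ while running $T$. Whenever a query involves a class $C$ on which $\pi$ is not yet defined, take the next $|C|$ unused elements of the list and map $C$ onto them increasingly. Then answer the query according to $f^\pi$. When $T$ halts, treat the remaining classes in the same way, in a fixed order. For images, use one list for the rows and an independent one for the columns.

Fix $f$, the coins of $T$, and a shuffle $\tau$. The run of $T$ on $f^\tau$ determines an order of the classes. The process yields $\pi=\tau$ exactly when the list consists of the sets $\tau(C)$ in that order, each arranged arbitrarily. There are $\prod_C|C|!$ such lists, whatever $\tau$ is. So $\pi$ is uniform for every choice of the coins, and the output has the required distribution.

Before it halts, $T$ meets at most $2q$ classes, so it uses only the first $\min\{2qm,n\}$ elements of the list. These form a uniformly random set $S$, in a uniformly random order. The process only compares elements of $S$ and reads $f$ inside $S$. It can therefore be carried out from $f|_S$ alone, by listing the ranks $1,\dots,|S|$ in a random order.
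\end{proof}

\begin{lemma}\label{lem:transfer}
Suppose that $\cP$ is $\delta$-ER and has an $[a,b]$-test with $q$ queries, and let $0<\alpha\le a$. Then $\cP$ has a canonical $[a-\alpha,b+\alpha]$-test of sample size $O(q/\delta(\alpha)^2)$, with a deterministic decision rule.
\end{lemma}
\begin{proof}
Reduce the error of the given test to $1/12$ by a constant number of repetitions, and apply Lemma \ref{lem:simulate} with $m=\lceil(240/\delta(\alpha))^2\rceil$. By Lemma \ref{lem:few} and Markov's inequality, $\mix(\pi)\le\delta(\alpha)$ with probability at least $11/12$. In that case $d(f^\pi,\cP)$ is within $\alpha$ of $d(f,\cP)$, by Lemma \ref{lem:stable}. So the simulation is an $[a-\alpha,b+\alpha]$-test with error at most $1/6$.

To make the decision deterministic, output the likelier answer for the observed $f|_S$. Whenever this answer is wrong, the randomized rule errs with probability at least $1/2$, so the error at most doubles.
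\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}, part 1]
Apply Lemma \ref{lem:transfer} with $a=\alpha=\eta(\eps/2)$ and $b=\eps/2$. Then $a-\alpha=0$ and $b+\alpha<\eps$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection*{Strings}

\begin{proof}[Proof of Theorem \ref{thm:strings}]
One direction is part 2 of Theorem \ref{thm:full}. For the other, let $\cP$ be $\delta$-ER, and set $\alpha=\eps/6$ and $r=\lceil1/\delta(\alpha)\rceil$. Estimate the letter frequencies in each of the $r$ intervals by sampling, or read $f$ entirely if $n$ is small. With a constant number of queries and with probability $2/3$, this yields a string $g$ whose letter counts in each $I_i$ differ from those of $f$ by at most $\alpha|I_i|$ in total. Then $d(f^\pi,g)\le\alpha$ for some interval-preserving $\pi$. By Lemma \ref{lem:stable}, $d(g,\cP)$ is within $2\alpha$ of $d(f,\cP)$. This gives an $[\alpha,5\alpha]$-test, and Lemma \ref{lem:transfer} turns it into a canonical $\eps$-test.
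\end{proof}

\section{Canonical testability to estimability}\label{sec:est}

We work with ordered graphs until Subsection \ref{sec:images}. Implicit constants may depend on $\Sigma$, and ``large $n$'' and $o(1)$ refer to $n\to\infty$ with all other parameters fixed.

\subsection{Cut resilience}

Identify a graph $G$ with the array of $0/1$ matrices $(G_\sigma)_{\sigma\in\Sigma}$, where $G_\sigma(x,y)=1$ if and only if $x\ne y$ and $G(xy)=\sigma$. The \emph{cut norm} of a real $n\times n$ matrix $W$ is
\[
\|W\|=n^{-2}\max_{A,B\subseteq[n]}\Bigl|\sum_{x\in A,\,y\in B}W(x,y)\Bigr|.
\]
For an array $U$ let $\|U\|=\max_\sigma\|U_\sigma\|$, and for any map $\rho\colon[n]\to[n]$ let $U^\rho_\sigma(x,y)=U_\sigma(\rho(x),\rho(y))$.

\begin{definition}[Cut resilience]
Let $\Delta(G,G')=\min_\pi\bigl(\mix(\pi)+\|G^\pi-G'\|\bigr)$. A property $\cP$ is \emph{cut resilient} if for every $\eps>0$ there is $\beta>0$ such that $G\in\cP$ and $\Delta(G,G')\le\beta$ imply $d(G',\cP)\le\eps$.
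\end{definition}

The function $\Delta$ is symmetric, and $\Delta(G,G')<n^{-2}$ forces $G=G'$. So whenever we look for a threshold $\beta$ on $\Delta$, we may assume that $n$ is large.

We use the regularity lemma \cite{Sz} in its standard multicolored form, starting from a given equipartition (see \cite{KS,AM}).

\begin{theorem}[Regularity lemma]\label{thm:reg}
For every $r\ge2$ and $\Sigma$ there is $k_0$ such that, for large $n$, every graph has an $(r,k)$-partition with $k\le k_0$ in which all but a $1/r$-fraction of the pairs of cells from different intervals are $(1/r)$-regular.
\end{theorem}

Given such a partition, let $\bar G$ be the array obtained by averaging each $G_\sigma$ over each \emph{block} $V\times V'$, where $V,V'$ are cells. Call a block \emph{bad} if it is irregular or its cells lie in the same interval. For large $n$, bad blocks cover at most $3n^2/r$ entries. In any other block, the sum of $G_\sigma-\bar G_\sigma$ over a rectangle has absolute value at most $|V||V'|/r$. Hence
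\begin{equation}\label{eq:reg}
\|G-\bar G\|\le\sum_{V,V'}\bigl\|(G-\bar G)\mathbf 1_{V\times V'}\bigr\|\le4/r.
\end{equation}

\begin{lemma}\label{lem:count}
A canonically testable property is cut resilient.
\end{lemma}
\begin{proof}
Take a canonical $\eps$-test of sample size $s$. The probability that its sample from $G$ is a given graph $F$ equals
\[
\binom ns^{-1}\sum_{x_1<\dots<x_s}\ \prod_{i<j}G_{F(ij)}(x_i,x_j).
\]
Replace $G$ by $G'$ in one factor at a time. In the step for the factor $ij$, fix all vertices except $x_i,x_j$. What remains is a sum of $(G-G')_{F(ij)}$ over a set of the form $\{(x,y)\in A\times B:x<y\}$. For any $r$, splitting by the interval of $x$ writes this set as a disjoint union of $r$ rectangles and at most $n^2/r$ pairs inside intervals. So each step changes the probability by at most $s^s(r\|G-G'\|+1/r)$.

Thus the acceptance probabilities of $G$ and $G'$ differ by an amount that tends to zero with $\|G-G'\|$, uniformly in $n$. By Lemma \ref{lem:couple}, the same holds with $\Delta(G,G')$ in place of $\|G-G'\|$. If $G\in\cP$ and $\Delta(G,G')$ is small enough, then $G'$ is accepted with probability above $1/3$, and so it is $\eps$-close to $\cP$.
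\end{proof}

\subsection{Estimating the distance}

The next lemma copies a modification of one graph to a nearby graph.

\begin{lemma}\label{lem:recolor}
For every $\alpha>0$ there is $\beta>0$ such that if $\Delta(G,G')\le\beta$, then for every $H$ there is $H'$ with $\Delta(H,H')\le\alpha$ and $d(G',H')\le d(G,H)+\alpha$.
\end{lemma}
\begin{proof}
Take $\beta\le\alpha/2$. After reordering $G$ and $H$ by the permutation attaining $\Delta(G,G')$, we may assume that $\|G-G'\|\le\beta$ and aim for $\|H-H'\|\le\alpha/2$. Apply Theorem \ref{thm:reg} to the $\Sigma^2$-colored graph $(G,H)$. Then \eqref{eq:reg} holds for both $G$ and $H$, with the bound $4|\Sigma|/r$.

In each block, let $p(\tau|\sigma)$ be the fraction of the pairs of $G$-color $\sigma$ that have $H$-color $\tau$. If there are no such pairs, let $p(\cdot|\sigma)$ be any fixed distribution. For an array $U$ define $(pU)_\tau=\sum_\sigma p(\tau|\sigma)U_\sigma$, block by block. Then $p\bar G=\bar H$.

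Obtain $H'$ from $G'$ by recoloring the pairs independently, from $\sigma$ to $\tau$ with probability $p(\tau|\sigma)$. Then $\E H'=pG'$, and summing over the $(rk)^2$ blocks gives
\[
\|pG'-H\|\le\|p(G'-G)\|+\|p(G-\bar G)\|+\|\bar H-H\|=O\bigl((rk)^2\beta+1/r\bigr).
\]
Applied to $G$, the same recoloring would change a $d(G,H)$-fraction of the pairs in expectation. The color counts of $G$ and $G'$ in each block differ by at most $\beta n^2$, so $\E\,d(G',H')\le d(G,H)+O((rk)^2\beta)$.

By Hoeffding's inequality and a union bound over the $4^n|\Sigma|$ choices of $A,B,\sigma$, some outcome has $\|H'-pG'\|=o(1)$ and $d(G',H')\le\E\,d(G',H')+o(1)$. Choose $r$ large and then $\beta$ small.
\end{proof}

\begin{lemma}\label{lem:learn}
For every $\beta>0$ there is a constant-query algorithm that, given $G$, outputs a graph $\hat G$ satisfying $\Delta(G,\hat G)\le\beta$ with probability at least $2/3$.
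\end{lemma}
\begin{proof}
If $n$ is small, read $G$. Otherwise, let $J_1,\dots,J_s$ be the $s$-interval partition, pick $v_j\in J_j$ uniformly and independently, and set $\rho(x)=v_j$ for $x\in J_j$. Output $\hat G(xy)=G(\rho(x)\rho(y))$, with arbitrary colors inside each $J_j$. Then $\|G^\rho-\hat G\|\le2/s$. For the analysis, apply Theorem \ref{thm:reg} to $G$ and let $U=G-\bar G$.

We first bound $\|U^\rho\|$. For a matrix $W$ with entries in $[-1,1]$, let
\[
c(W)=\E\,W(x_1,x_2)W(x_3,x_2)W(x_3,x_4)W(x_1,x_4),
\]
where the $x_i$ are uniform and independent. Then $\|W\|^4\le c(W)\le4\|W\|$. The first inequality is two applications of Cauchy--Schwarz. For the second, fix $x_3,x_4$ and split the resulting weights on $x_1,x_2$ into positive and negative parts. With probability at least $1-12/s$ the four $x_i$ lie in distinct intervals $J_j$, and in that case the tuples $(\rho(x_i))$ and $(x_i)$ have the same distribution. So $\E\,c(U_\sigma^\rho)\le c(U_\sigma)+24/s$, and \eqref{eq:reg} gives $\E\|U^\rho\|^4=O(1/r+1/s)$.

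Next we replace $\rho$ by a permutation. For a cell $V$, the variable $|\rho^{-1}(V)|=\sum_j|J_j|\mathbf 1[v_j\in V]$ has mean $|V|$ and variance at most $n^2/s$. Hence $b=\sum_V\bigl||\rho^{-1}(V)|-|V|\bigr|$ satisfies $\E b\le rkn/\sqrt s$. There is a permutation $\pi$ such that $\pi(x)$ and $\rho(x)$ lie in the same cell for all but at most $b$ vertices $x$. Apart from these exceptions, $|\pi(x)-x|\le n/r+n/s$, so $\mix(\pi)=O(1/r+1/s+b/n)$ by Lemma \ref{lem:dg}. Also $\bar G^\pi$ and $\bar G^\rho$ agree outside the exceptional rows and columns, so
\[
\|G^\pi-\hat G\|\le\|U^\pi\|+\|\bar G^\pi-\bar G^\rho\|+\|U^\rho\|+\|G^\rho-\hat G\|\le\frac4r+\frac{2b}n+\|U^\rho\|+\frac2s.
\]
Taking $r$ large and then $s$ large makes $\E\Delta(G,\hat G)\le\beta/3$. Now apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:estimate}
A cut resilient property $\cP$ is ER, and $d(G,\cP)$ can be approximated to any additive error with a constant number of queries. Moreover, $\cP$ has canonical $[a,b]$-tests of constant sample size for all $0\le a<b$.
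\end{lemma}
\begin{proof}
$\cP$ is ER because $\Delta(G,G^\pi)\le\mix(\pi)$. Given $\eps$, let $\alpha\le\eps$ be a threshold supplied by cut resilience, and take $\beta$ from Lemma \ref{lem:recolor}. If $\Delta(G,G')\le\beta$, that lemma, with $H\in\cP$ closest to $G$, gives $d(G',\cP)\le d(G,\cP)+2\eps$. The same holds with $G$ and $G'$ exchanged. So the graph of Lemma \ref{lem:learn} satisfies $|d(\hat G,\cP)-d(G,\cP)|\le2\eps$ with probability at least $2/3$. Taking $\eps=(b-a)/6$ yields an $[a+\eps,b-\eps]$-test, and Lemma \ref{lem:transfer} turns it into a canonical $[a,b]$-test.
\end{proof}

Lemmas \ref{lem:count} and \ref{lem:estimate} prove Theorem \ref{thm:est} for graphs. They also show that canonical testability is equivalent to cut resilience.

\section{Canonical testability versus regular reducibility}\label{sec:rr}

\subsection{Repairing pairs and permutations}

\begin{lemma}\label{lem:repair}
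For all $\gamma_0,\alpha\in(0,1)$ there is $\xi>0$ such that the following holds for $\gamma\ge\gamma_0$ and large disjoint vertex sets $V,V'$. Let $\theta$ be a probability vector on $\Sigma$ with $|V||V'|\theta$ integral. Suppose that
\[
|d_\sigma(V,V')-\theta_\sigma|\le\xi\qquad\text{and}\qquad|d_\sigma(A,B)-\theta_\sigma|\le\gamma+\xi
\]
for all $\sigma$ and all $A\subseteq V$, $B\subseteq V'$ of relative size at least $\gamma$. Then recoloring at most $\alpha|V||V'|$ pairs makes $(V,V')$ $\gamma$-regular with densities $\theta$.
\end{lemma}
\begin{proof}
Independently for each pair, with probability $\alpha/2$, redraw its color from $\theta$. In expectation this multiplies every difference $d_\sigma-\theta_\sigma$ by $1-\alpha/2$. By Hoeffding's inequality and a union bound, some outcome changes at most a $3\alpha/4$-fraction of the pairs and has all the above densities within $\xi$ of their expectations. Recoloring at most a further $2|\Sigma|\xi$-fraction makes the densities of $(V,V')$ exactly $\theta$. After this,
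\[
|d_\sigma(A,B)-\theta_\sigma|\le(1-\alpha/2)(\gamma+\xi)+\xi+2|\Sigma|\xi/\gamma^2.
\]
For small $\xi$ this is at most $\gamma$, and $2|\Sigma|\xi\le\alpha/4$.
\end{proof}

\begin{lemma}\label{lem:boundary}
If $\mix(\pi)\le\alpha$, then $\pi$ agrees with an interval-preserving permutation outside a set of at most $2r\sqrt\alpha\,n$ elements.
\end{lemma}
\begin{proof}
Suppose that $\pi$ moves $a$ elements rightwards across a given boundary between intervals. Then it also moves $a$ elements leftwards across it. These form $a^2$ inversions, so $a\le\sqrt\alpha\,n$. Hence at most $2r\sqrt\alpha\,n$ elements leave their intervals. Send them instead to the unfilled places in their own intervals.
\end{proof}

\subsection{The equivalence for ordered graphs}

\begin{lemma}\label{lem:torr}
A cut resilient property is regular reducible.
\end{lemma}
\begin{proof}
Fix $\delta\in(0,1)$. For bounded $n$, use one instance for each member of $\cP$, with $r=n$, $k=\gamma=1$ and $\bar R=\emptyset$; it is satisfied by that member alone. So let $n$ be large. Let $\beta<1$ be a threshold for cut resilience with $\eps=\delta$, and take $r\ge13/\beta$. For $G\in\cP$, let $R_G$ be the instance with $\gamma=1/r$ that records the densities and the irregular pairs of a partition from Theorem \ref{thm:reg}.

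Suppose that $G'$ satisfies $R_G$. Some interval-preserving $\pi$ maps each cell of $G'$ into the corresponding cell of $G$, except for at most one vertex per cell. Outside the bad blocks and the exceptional rows and columns, the entries of $\bar G^\pi$ and $\bar G'$ differ by $o(1)$. As \eqref{eq:reg} holds for both graphs,
\[
\Delta(G,G')\le\mix(\pi)+\|G-\bar G\|+\|\bar G^\pi-\bar G'\|+\|\bar G'-G'\|\le\frac{1+4+3+4}{r}+o(1)\le\beta.
\]
So every $R_G$ meets condition (ii) of Definition \ref{def:rr}.

Take $\xi$ from Lemma \ref{lem:repair} with $\gamma_0=1/r$ and $\alpha=\delta$. Group the members of $\cP$ by $k$, by $\bar R$, and by their densities rounded down to multiples of $\xi/2$. The number of groups is bounded. Keep one instance $R_G$ from each group. For any member of the group and any pair of its cells outside $\bar R$, round the edge counts prescribed by $R_G$ up or down so that their total is correct. This moves the densities by $o(1)$, so Lemma \ref{lem:repair} applies to the pair. Hence the member is $\delta$-close to satisfying $R_G$, which is condition (i).
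\end{proof}

\begin{lemma}\label{lem:fromrr}
A regular reducible property is cut resilient.
\end{lemma}
\begin{proof}
Given $\eps$, apply Definition \ref{def:rr} with $\delta=\eps/4$ to get $t\ge2$. Let $\alpha\le\delta$ be small in terms of $t$ and $\delta$, and take $\beta$ from Lemma \ref{lem:recolor}. Suppose that $G\in\cP$ and $\Delta(G,G')\le\beta$. By (i), $G$ is $\delta$-close to a graph $H$ satisfying an instance $R$ of the family. Lemma \ref{lem:recolor} gives $H'$ with $d(G',H')\le2\delta$ and $\Delta(H,H')\le\alpha$. By (ii), it suffices to show that $H'$ is $\delta$-close to satisfying $R$.

If $R$ has $r=1$, it constrains no pairs and there is nothing to prove. Otherwise $(rk)^2\le4t$ and $\gamma\ge1/t$. By Lemma \ref{lem:boundary}, some interval-preserving $\pi$ has $\|H^\pi-H'\|\le\alpha+4r\sqrt\alpha$. The graph $H^\pi$ also satisfies $R$; fix a partition showing this. Its cells, and their subsets of relative size at least $\gamma$, have size $\Omega_t(n)$. So the densities of $H^\pi$ and $H'$ between such sets differ by $O_t(\sqrt\alpha)$. For small $\alpha$ we can therefore apply Lemma \ref{lem:repair} to each pair of cells of $H'$ outside $\bar R$, with $\theta$ given by the densities in $H^\pi$, changing at most a $\delta$-fraction of the pairs.
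\end{proof}

Since canonical testability is equivalent to cut resilience, Theorem \ref{thm:rr} follows for graphs.

\subsection{Images}\label{sec:images}

The next lemma transfers Theorems \ref{thm:est} and \ref{thm:rr} from graphs to images, and completes their proofs.

\begin{lemma}
Let $\cP$ be a property of square images. If $\cP$ is canonically testable, then so is $\cP^*$. If $\cP^*$ is canonically testable, then $\cP$ is estimable by canonical tests.
\end{lemma}
\begin{proof}
The map $f\mapsto f^*$ multiplies distances by $n/(2n-1)\in(1/2,1]$. Suppose that $\cP$ is canonically testable. By Theorem \ref{thm:main}, it suffices to pass earthmover resilience and tolerant testability from $\cP$ to $\cP^*$.

Let $f\in\cP$, and let $\pi$ be a permutation of $[2n]$ with $\mix(\pi)\le\alpha$. By Lemma \ref{lem:boundary} with $r=2$, changing $\pi$ in $O(\sqrt\alpha\,n)$ places gives a reordering $\pi'$ of the rows and of the columns. Then $\mix(\pi')=O(\sqrt\alpha)$, and $(f^*)^\pi$ is $O(\sqrt\alpha)$-close to $(f^{\pi'})^*$. So $\cP^*$ is ER.

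Given a graph $G$ on $2n$ vertices, read an image $f$ from its row--column pairs, replacing $\bot$ by a fixed letter. Among graphs representing images, $f^*$ is a closest one to $G$. Hence
\[
d(G,f^*)\le d(G,\cP^*),\qquad d(f^*,\cP^*)\le2d(G,\cP^*),\qquad d(G,\cP^*)\le d(G,f^*)+d(f^*,\cP^*).
\]
So estimating $d(G,f^*)$ by sampling and running a tolerant test for $\cP$ on $f$ gives a tolerant test for $\cP^*$.

Conversely, let $\cP^*$ be canonically testable. By Lemmas \ref{lem:count} and \ref{lem:estimate}, it is ER and the distance to it can be approximated to any additive error. Both facts pass to $\cP$ by restricting to graphs of the form $f^*$. Lemma \ref{lem:transfer} then gives canonical $[a,b]$-tests for $\cP$ for all $0\le a<b$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AFNS} N. Alon, E. Fischer, I. Newman and A. Shapira, A combinatorial characterization of the testable graph properties: it's all about regularity, \emph{SIAM J. Comput.} 39 (2009), 143--167.
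\bibitem{AM} M. Axenovich and R. Martin, A version of Szemer\'edi's regularity lemma for multicolored graphs and directed graphs that is suitable for induced graphs, arXiv:1106.2871.
\bibitem{BF} O. Ben-Eliezer and E. Fischer, Earthmover resilience and testing in ordered structures, \emph{Proc. CCC 2018}; arXiv:1801.09798. Theorem numbers refer to the arXiv version.
\bibitem{BFLY} O. Ben-Eliezer, E. Fischer, A. Levi and Y. Yoshida, Ordered graph limits and their applications, \emph{Proc. ITCS 2021}; arXiv:1811.02023.
\bibitem{BCLSV} C. Borgs, J. Chayes, L. Lov\'asz, V. T. S\'os and K. Vesztergombi, Convergent sequences of dense graphs I, \emph{Adv. Math.} 219 (2008), 1801--1851.
\bibitem{CS} G. Carenini and C. Seth, Testing implies distance estimation with polynomial loss, arXiv:2611.04276.
\bibitem{DG} P. Diaconis and R. L. Graham, Spearman's footrule as a measure of disarray, \emph{J. Roy. Statist. Soc. Ser. B} 39 (1977), 262--268.
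\bibitem{FN} E. Fischer and I. Newman, Testing versus estimation of graph properties, \emph{SIAM J. Comput.} 37 (2007), 482--501.
\bibitem{GKS} L. Gishboliner, N. Kushnir and A. Shapira, Testing versus estimation of graph properties, revisited, arXiv:2305.05487.
\bibitem{GGR} O. Goldreich, S. Goldwasser and D. Ron, Property testing and its connection to learning and approximation, \emph{J. ACM} 45 (1998), 653--750.
\bibitem{GT} O. Goldreich and L. Trevisan, Three theorems regarding testing graph properties, \emph{Random Structures Algorithms} 23 (2003), 23--57.
\bibitem{Knuth} D. E. Knuth, \emph{The Art of Computer Programming, Vol. 3: Sorting and Searching}, 2nd ed., Addison-Wesley, 1998.
\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol. 2, 1996, 295--352.
\bibitem{LS} L. Lov\'asz and B. Szegedy, Testing properties of graphs and functions, \emph{Israel J. Math.} 178 (2010), 113--156.
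\bibitem{PRR} M. Parnas, D. Ron and R. Rubinfeld, Tolerant property testing and distance approximation, \emph{J. Comput. System Sci.} 72 (2006), 1012--1042.
\bibitem{SW} R. T. Smythe and J. Wellner, Stochastic analysis of Shell Sort, \emph{Algorithmica} 31 (2001), 442--457.
\bibitem{Sz} E. Szemer\'edi, Regular partitions of graphs, in \emph{Probl\`emes combinatoires et th\'eorie des graphes}, CNRS, 1978, 399--401.
\end{thebibliography}

\end{document}
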